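\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{indentfirst}
\usepackage{cite}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Darboux transformation for the generalized Sasa-Satsuma equation: singularities and stability of soliton solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $N$-fold Darboux transformation (DT) of the generalized Sasa-Satsuma (gSS) equation gives a solution only where a certain determinant is nonzero. We count the real zeros of this determinant for any bounded seed solution, any eigenvalues and multiplicities, and all values of the coefficients. The count is a conserved quantity. For an analytic seed, a transformed solution that is regular at one instant is therefore regular at all times. With the zero seed, regularity in the mixed focusing-defocusing case is equivalent to the solvability of a Nevanlinna-Pick problem. With a nonzero constant seed, it is decided one eigenvalue at a time. We then prove that every localized multi-soliton obtained from the zero seed is Lipschitz stable for all time, in $L^2$ and in every Sobolev space $H^l$ of positive integer order. This includes multiple eigenvalues and the mixed case, in which the energy is indefinite.\\
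{\bf Keywords:} Generalized Sasa-Satsuma equation, Darboux transformation, Singularities, Pick matrix, Conservation laws, Stability of multi-solitons
\end{abstract}

\section{Introduction}

The Sasa-Satsuma equation \cite{SS} is an integrable extension of the nonlinear Schr\"odinger (NLS) equation that models ultrashort optical pulses. In its modified KdV (mKdV) form it reads
\begin{equation}\label{SS}
u_t+u_{xxx}+3\epsilon\left(2|u|^2u_x+u(|u|^2)_x\right)=0,\qquad \epsilon=\pm1.
\end{equation}
Known results include its binary Darboux transformation (DT) \cite{NY}, high-order solitons \cite{YC}, rogue waves \cite{WZSF}, long-time asymptotics \cite{ZY} and the stability of multi-solitons \cite{LS}.

This paper concerns the generalized Sasa-Satsuma (gSS) equation of Geng and Wu \cite{GW},
\begin{equation}\label{gSS}
u_t+u_{xxx}-3\epsilon\left(2a|u|^2u_x+2bu^2u_x+au(|u|^2)_x+bu^{*}(|u|^2)_x\right)=0,
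\end{equation}
with $a,b\in\R$ and $|a|\neq|b|$. Put $u=v_1+\ii v_2$, $v=(v_1,v_2)^T$ and
\[
S=\diag(s_1,s_2)=-2\epsilon\diag(a+b,a-b),\qquad \rho=v^TSv .
\]
Then Eq.~\eqref{gSS} takes the real form
\begin{equation}\label{real}
\B v=0,\qquad \B=\partial_t+\partial_x^3+3\rho\,\partial_x+\tfrac32\rho_x .
\end{equation}
We call the equation \emph{focusing} if $S>0$, \emph{defocusing} if $S<0$, and \emph{mixed} if $S$ is indefinite, that is, if $|b|>|a|$. In the first two cases a rescaling of $v_1$ and $v_2$ turns it into \eqref{SS}. The mixed case is thus the one in which \eqref{gSS} is a different equation.

Solitons of \eqref{gSS} were found in \cite{GW}, and long-time asymptotics in \cite{WGCL}. Sun and Zhu \cite{SZ} constructed the $N$-fold DT for simple non-real eigenvalues and studied examples with $N=1,2$ on zero and constant backgrounds. Their formula contains the inverse of a matrix $W_N(x,t)$. It leaves open when the result is a solution on the whole plane, and whether the solitons are stable.

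Both questions have been studied for related equations. For vector NLS equations of mixed sign, definiteness conditions sufficient for regularity go back to Dubrovin et al.~\cite{DMKM}. Conditions for one and two bright solitons are given in \cite{KLTA}, and Ling, Zhao and Guo \cite{LZG} classified the nonsingular elementary solutions on plane waves. Boiti et al.~\cite{BPPP} found necessary and sufficient conditions for the nonstationary Schr\"odinger equation on a decaying background. Grinevich and Novikov \cite{GN} attached a conserved number of negative squares to singular KdV solutions.

On stability, the closest result is due to Ling and Su \cite{LS}. They treat the focusing case of \eqref{real} with $n$ distinct eigenvalues, and prove orbital stability in $H^n$. For the scalar NLS and mKdV equations, Koch and Tataru \cite{KT} obtained uniform stability at low regularity, allowing multiple eigenvalues.

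Our results are the following.
\begin{itemize}
\item Theorem 2 gives the exact number of singularities of a DT of any order on any bounded seed, and shows that this number is conserved. The seed need not have a limit as $x\to\pm\infty$.
\item Theorems 3 and 4 evaluate this number for the two seeds used in \cite{SZ}, and so determine the regular solutions for every $N$.
\item Theorem 6 shows that a solution which starts $\delta$-close to a multi-soliton stays $C\delta$-close to one exact multi-soliton for all time. Compared with \cite{LS}, it covers the mixed case, multiple eigenvalues and all spaces $H^l$ down to $L^2$. The bound is linear in $\delta$ and uniform in the positions and phases.
\end{itemize}
To our knowledge these statements are new. Below, $|\cdot|$ is the Euclidean norm of a vector or matrix, $\|\cdot\|$ is the $L^2$ norm in $x$, and $t$ ranges over an interval containing $0$.

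\section{The DT for the gSS equation and its singularities}

We first write the DT with a matrix eigenvalue, which includes all multiplicities. Transformations of this type are known \cite{Sakh,NY,MH}. We give a short proof because several identities from it are needed later.

For a column $f$ and a row $g$ put
\[
F(f,g)=fg_{xx}-f_xg_x+f_{xx}g+3\rho fg .
\]
Then
\begin{equation}\label{flux}
\B f=0,\quad \B g=0\quad\Longrightarrow\quad (fg)_t+F(f,g)_x=0 .
\end{equation}
Let $v$ be a smooth solution of \eqref{real} and $A$ a constant real $n\times n$ matrix. The Lax pair, for a real $2\times n$ matrix $\phi$ and a real row $\psi$ of length $n$, is
\begin{gather}
\phi_x=v\psi,\qquad \psi_x=\psi A-v^TS\phi,\label{Lx}\\
\phi_t=-F(v,\psi),\qquad \B\psi=0.\label{Lt}
\end{gather}
Differentiating \eqref{Lx} gives
\begin{equation}\label{elim}
v_x^TS\phi=\psi_xA-\psi_{xx}-\rho\psi,\qquad
v_{xx}^TS\phi=\psi_{xx}A-\psi_{xxx}-\rho\psi_x-\tfrac32\rho_x\psi .
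\end{equation}
Hence the $x$-derivatives of $\psi$ can be eliminated from \eqref{Lt}. For $Y=\binom{\phi}{\psi}$ we obtain
\begin{equation}\label{ODE}
Y_x=EYA+QY,\qquad Y_t=-EYA^3+\sum_{j=0}^2Q_jYA^j,\qquad
Q=\begin{pmatrix}0&v\\-v^TS&0\end{pmatrix}.
\end{equation}
Here $E=\diag(0,0,1)$, and the $Q_j$ are polynomials in $v,v_x,v_{xx}$ with no constant term. With $A$ replaced by the scalar $k=-2\ii\lambda$, this is the Lax pair of \cite{GW,SZ}. The eigenfunction $(\psi_1,\psi_2,\psi_3)$ of \cite{SZ} is given by
\[
(\psi_1,\epsilon\psi_2,\psi_3)=\ee^{\ii\lambda(x+4\lambda^2t)}(\phi_1+\ii\phi_2,\ \phi_1-\ii\phi_2,\ \psi).
\]
The compatibility condition is polynomial in $k$, so it also holds for matrices $A$. Thus the value of $Y$ at one point determines a unique solution.

A \emph{datum} for $v$ is a triple $(A,Y,W)$ in which $Y$ solves the Lax pair and $W$ is a real symmetric matrix with
\begin{gather}
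W_x=\psi^T\psi,\qquad W_t=-F(\psi^T,\psi),\label{W}\\
A^TW+WA=Y^TJY,\qquad J=\diag(s_1,s_2,1).\label{Lyap}
\end{gather}
Equations \eqref{W} are compatible by \eqref{flux}. With $F=F(\psi^T,\psi)$, equations \eqref{Lx}--\eqref{elim} give
\[
(Y^TJY)_x=A^T\psi^T\psi+\psi^T\psi A,\qquad (Y^TJY)_t=-A^TF-FA .
\]
So \eqref{Lyap} has to be imposed at one point only. If $A$ and $-A$ have no common eigenvalue, then \eqref{Lyap} determines $W$ and implies \eqref{W}.

\medskip
\noindent{\bf Theorem 1.} Let $(A,Y,W)$ be a datum for $v$. Wherever $\det W\neq0$, the function
\begin{equation}\label{DT}
\hat v=v-\phi W^{-1}\psi^T
\end{equation}
solves \eqref{real}, and
\begin{equation}\label{mass}
\hat\rho=\rho+(\ln|\det W|)_{xx},\qquad |\hat v|^2=|v|^2-\left(\tr\phi W^{-1}\phi^T\right)_x .
\end{equation}
The \emph{dual} triple $(-A^T,YW^{-1},-W^{-1})$ is a datum for $\hat v$, and it transforms $\hat v$ back into $v$.

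\smallskip
\noindent{\bf Proof.} A hat marks quantities formed from $\hat v$ or from the dual triple. Put $h=W^{-1}\psi^T=\hat\psi^T$, $g=\phi h$ and $p=\psi h=(\ln|\det W|)_x$. From $W_x=\psi^T\psi$ we get
\begin{equation}\label{p}
\psi_xh=\tfrac12(p_x+p^2),\qquad \psi h_x=\tfrac12(p_x-p^2).
\end{equation}
By \eqref{Lyap}, $2\psi Ah=p^2+g^TSg$. Hence \eqref{Lx} and \eqref{p} give $p_x=g^TSg-2v^TSg=\hat\rho-\rho$. Also $(\phi W^{-1}\phi^T)_x=vg^T+gv^T-gg^T$. This proves \eqref{mass}.

Let $(f,\omega)$ be any pair with $\omega_x=f\psi$ and $\omega_t=-F(f,\psi)$, and put $\hat f=f-\omega h$. Then
\begin{equation}\label{om}
\omega_t+\omega_{xxx}+3\rho\omega_x=3f_x\psi_x .
\end{equation}
Together with \eqref{p} this yields
\[
\hat\B(\omega h)-\omega\hat\B h=3f_x\psi_xh+3pp_xf+3(f\psi h_x)_x=3p_xf_x+\tfrac32p_{xx}f=(\hat\B-\B)f .
\]
Thus $\hat\B\hat f=\B f-\omega\hat\B h$. The pair $(\psi^T,W)$ has $\hat f=0$, so $\hat\B h=0$. The pair $(v,\phi)$ then gives $\hat\B\hat v=0$.

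Next we claim that
\begin{equation}\label{dual}
(\omega W^{-1})_x=\hat f\hat\psi,\qquad (\omega W^{-1})_t=-\hat F(\hat f,\hat\psi).
\end{equation}
The first identity is immediate. The second is unchanged if $(f,\omega)$ is replaced by $(f-M\psi^T,\omega-MW)$ with $M$ constant. We may therefore assume $\omega=0$ at the point considered. At that point, with $q=\frac12(3p_x-p^2)$,
\begin{align*}
(\hat f,\hat f_x,\hat f_{xx})&=(f,\ f_x-pf,\ f_{xx}-pf_x-qf),\\
(\hat\psi W,\hat\psi_xW,\hat\psi_{xx}W)&=(\psi,\ \psi_x-p\psi,\ \psi_{xx}-p\psi_x-q\psi).
\end{align*}
Substitution gives $\hat F(\hat f,\hat\psi)W=F(f,\psi)=-\omega_t$, as claimed.

Applying \eqref{dual} to the pairs $(v,\phi)$ and $(0,-I)$ gives the equations for $\hat\phi$ and $\hat W$. Multiplying \eqref{Lyap} by $W^{-1}$ on both sides gives the dual relation $AW^{-1}+W^{-1}A^T=\hat Y^TJ\hat Y$. It follows that
\[
\hat\psi_x=\psi AW^{-1}-v^TS\hat\phi-p\hat\psi=-\hat\psi A^T-\hat v^TS\hat\phi .
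\]
Finally, $\hat v-\hat\phi\hat W^{-1}\hat\psi^T=\hat v+g=v$. \hfill$\square$

\medskip
The $N$-fold DT of \cite{SZ} is the case in which $n=2N$ and $A$ is diagonalizable with eigenvalues $k_j=-2\ii\lambda_j$ and $k_j^*$. There $W_N/2\ii$ is congruent to $W$, and $u^{(N)}=\hat u:=\hat v_1+\ii\hat v_2$.

We now count the singularities. The key fact, familiar from the nonstationary Schr\"odinger equation \cite{BPPP}, is that $W$ is nondecreasing in $x$. In the gauge \eqref{Lx} this holds whatever the signs of $s_1$ and $s_2$.

We call the seed $v$ \emph{bounded} if each $\partial_x^jv$, $j\ge0$, is bounded in $x$, locally uniformly in $t$. Define subspaces of $\R^n$, and quadratic forms on them, by
\[
L_\pm=\{\xi:\ \psi\xi\in L^2(\R_\pm)\},\qquad P_\pm(\xi)=\lim_{x\to\pm\infty}\xi^TW\xi\quad(\xi\in L_\pm).
\]
We write $n_{\geq0}$, $n_{\leq0}$, $n_{<0}$ for the number of eigenvalues of a form that have the indicated sign.

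\medskip
\noindent{\bf Theorem 2.} Let $(A,Y,W)$ be any datum for a bounded seed $v$.

(i) $L_\pm$ and $P_\pm$ do not depend on $t$.

(ii) At every time at which $\det W(\cdot,t)$ vanishes on no interval,
\begin{equation}\label{nu}
\sum_{x\in\R}\dim\ker W(x,t)=\nu:=n-n_{\geq0}(P_-)-n_{\leq0}(P_+).
\end{equation}
No zero of $\det W(\cdot,t)$ is removable: $\hat u(\cdot,t)$ is not square integrable near it.

(iii) If $v$ is real analytic in $x$ and $\det W\not\equiv0$, then (ii) applies at every time. Hence $\hat u$ is smooth for all $(x,t)$ if $\nu=0$, and is singular at every time if $\nu>0$.

\smallskip
\noindent{\bf Proof.} (i) We treat $\R_+$; the argument for $\R_-$ is the same. Suppose that $f=\psi\xi$ lies in $L^2(\R_+)$ at a time $t_0$.

We first show that $f_j=\psi A^j\xi$ and $\chi_j=\phi A^j\xi$ grow at most polynomially. At time $t_0$, for $X\geq1$ and $0\le j<n$, put
\[
m_j=1+\max_{[0,X]}|f_j|,\qquad M=1+\max_{j<n}\max_{[0,X]}\left(|f_j|+|\chi_j|\right).
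\]
By \eqref{Lx} and the Cayley-Hamilton theorem, $|f_{j,x}|+|f_{j,xx}|\leq CM$ on $[0,X]$, with $C$ independent of $X$. Hence
\[
m_0^2\leq C+C\int_0^X|ff_x|\,dx\leq CX^{1/2}M .
\]
Landau's inequality gives $|f_{j,x}|\leq C(m_jM)^{1/2}$, and $\chi_{j,x}=vf_j$ gives $|\chi_j|\leq CXm_j$. Since $f_{j+1}=f_{j,x}+v^TS\chi_j$, we have $m_{j+1}\leq CX(m_jM)^{1/2}$. By induction, $m_j\leq CX^2M^{1-2^{-j-1}}$. Therefore $M\leq CX^3M^{1-2^{-n}}$, that is, $M\leq CX^\kappa$ with $\kappa=3\cdot2^n$.

By \eqref{ODE}, the vector $(YA^j\xi)_{j<n}$ solves linear systems in $t$ and in $x$ whose coefficients are bounded with all $x$-derivatives. On any compact time interval we thus have
\[
|\partial_x^jf|\leq C_j(1+x)^\kappa\qquad(x\geq0,\ j\geq0),
\]
with the same $\kappa$ for all $j$.

For $R\geq1$ put $f_R=\ee^{-x/(2R)}f$ and
\[
e_R(t)=\frac1R\int_0^\infty \ee^{-x/R}\,\xi^TW\xi\,dx=\xi^TW(0,t)\xi+\|f_R\|_{L^2(\R_+)}^2 .
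\]
By \eqref{W} and interpolation between Sobolev norms on $\R_+$,
\[
|e_R'|=\frac1R\left|\int_0^\infty \ee^{-x/R}F(f,f)\,dx\right|\leq\frac CR\|f_R\|_{H^2}^2
\leq\frac CR\|f_R\|_{L^2}^{2-4/j}\|f_R\|_{H^j}^{4/j}.
\]
Here $\|f_R\|_{H^j}\leq C_jR^{\kappa+1/2}$. The choice $j=8\kappa+4$ gives $|e_R'|\leq CR^{-1/2}(1+|e_R|)$. As $R\to\infty$ we have $e_R(t_0)\to P_+(\xi)$, so by Gronwall's lemma $e_R(t)$ has the same limit for every $t$. Monotone convergence now proves (i).

(ii) Fix $t$. The ordered eigenvalues of $W(x)$ are continuous and nondecreasing in $x$. Let $r$ of them be nonnegative for all $x$. We claim that $r=n_{\geq0}(P_-)$.

Since $W(x)\geq P_-$ on $L_-$, we have $r\geq n_{\geq0}(P_-)$. Conversely, for $m=1,2,\dots$ choose an $r$-dimensional subspace on which $W(-m)\geq0$. A subsequence converges in the Grassmannian. By monotonicity, $W(x)\geq0$ on the limit subspace for every $x$. This subspace therefore lies in $L_-$, and $P_-\geq0$ on it. The claim follows. In the same way, exactly $n_{\leq0}(P_+)$ eigenvalues are nonpositive for all $x$.

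By hypothesis no eigenvalue vanishes on an interval. So these two groups are disjoint, their members have no zeros, and each of the remaining $\nu$ eigenvalues has exactly one zero. This is \eqref{nu}. If $\hat v$ were square integrable near a zero, then by \eqref{mass} $(\ln|\det W|)_{xx}$ would be integrable on one side of it. Then $\ln|\det W|$ would be bounded there, which is false.

(iii) Suppose that $\det W(\cdot,t_0)$ vanishes on an interval. Then one eigenvalue vanishes at two points $x_1<x_2$. The nonnegative spectral subspace of $W(x_1)$ and the nonpositive one of $W(x_2)$ have total dimension at least $n+1$, so they share a vector $\xi\neq0$. We have
\[
0\leq\xi^TW(x_1)\xi\leq\xi^TW(x_2)\xi\leq0 .
\]
Hence $W(x_1)\xi=0$ and $\psi\xi=0$ on $[x_1,x_2]$. By analyticity, $\psi(\cdot,t_0)\xi\equiv0$. By (i), $\|\psi\xi\|^2=P_+(\xi)-P_-(\xi)=0$ at all times. Now \eqref{W} gives $W\xi\equiv0$, contrary to $\det W\not\equiv0$. \hfill$\square$

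\section{Regular solutions for Eq.~\eqref{gSS} with the zero seed solution}

Let $v=0$, and let the eigenvalues of $A$ lie in $\re k>0$, that is, $\im\lambda>0$. The data are
\begin{equation}\label{zero}
\phi=c,\qquad \psi=\beta\ee^{xA-tA^3},\qquad W=P+G,\qquad G=\int_{-\infty}^x\psi^T\psi\,dy .
\end{equation}
Here $c$ is a constant $2\times n$ matrix, $\beta$ is a constant row, and $P=P(A,c)$ is the solution of
\[
A^TP+PA=c^TSc .
\]
We assume that $c$ and $\beta$ are \emph{observable}: neither annihilates a nonzero $A$-invariant subspace. For simple eigenvalues this only says that no eigenfunction has $\phi=0$ or $\psi=0$. It implies that $G=\ee^{xA^T}G(0,t)\ee^{xA}>0$. Thus $G$ decays exponentially as $x\to-\infty$, and $G^{-1}$ does so as $x\to+\infty$. The row $\beta$ carries the positions and phases of the solitons.

\subsection{Classification of the solutions}

\noindent{\bf Theorem 3.} For the data \eqref{zero}, $\nu=n_{<0}(P)$. There are three cases.

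(i) If $P$ has a negative eigenvalue, then $\hat u$ is singular at every time.

(ii) If $P\geq0$ and $\det P=0$, then $\hat u$ is smooth, and is unbounded in $x$ at every time.

(iii) If $P>0$, then $\hat u$ is a Schwartz function of $x$ at every time, and
\[
\|\hat u\|^2=\tr(cP^{-1}c^T),\qquad |\hat u|^2\leq\tfrac12\tr A\,\tr(cP^{-1}c^T).
\]

\noindent{\bf Proof.} We have $L_-=\R^n$, $P_-=P$ and $L_+=0$, and $W>0$ for large $x$. So Theorem 2 gives $\nu=n_{<0}(P)$ and (i). If $P\geq0$, then $W>0$, and \eqref{mass} gives
\begin{equation}\label{tail}
\int_x^\infty|\hat u|^2dy=\tr(cW^{-1}c^T).
\end{equation}

(ii) If $c$ vanished on $\ker P$, then $\ker P$ would be $A$-invariant by the equation for $P$, contrary to observability. So there is $\xi\in\ker P$ with $c\xi\neq0$. By the Cauchy-Schwarz inequality, $|c\xi|^2\leq\tr(cW^{-1}c^T)\,\xi^TG\xi$. Hence \eqref{tail} grows exponentially as $x\to-\infty$.

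(iii) The value of $\|\hat u\|$ follows from \eqref{tail}. Note that $\psi G^{-1}\psi^T=(\ln\det G)_x=2\tr A$. Therefore $|\hat\psi|^2\leq 2\tr A\,|G^{-1}|$, and also $|\hat\psi|\leq|P^{-1}||\psi|$. Thus $\hat\psi$ and $\hat v=-c\hat\psi^T$ decay exponentially at both ends. So do their derivatives, by the dual Lax equations and the boundedness of $\hat\phi=cW^{-1}$.

Finally, $WP^{-1}W-4G=(P-G)P^{-1}(P-G)\geq0$, so $W^{-1}PW^{-1}\leq\frac14G^{-1}$. Inserting this in $|\hat v|^2\leq\tr(cP^{-1}c^T)\,\psi W^{-1}PW^{-1}\psi^T$ gives the amplitude bound. \hfill$\square$

\medskip
In case (iii) we call $\hat v$ a \emph{multi-soliton} and denote it by $V_{A,c,\beta}$. This class contains humps, breathers, bound states and solitons with poles of any order. Since $P=\int_0^\infty\ee^{-yA^T}c^TSc\,\ee^{-yA}dy$, the focusing case always falls under (iii), and the defocusing case always has $\nu=n$.

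\subsection{The mixed case}

Let $s_1>0>s_2$; otherwise exchange the two components. Suppose that $A$ has simple eigenvalues $k_j$ with eigenvectors $\xi_j$, and write $c\xi_j=(c_{1j},c_{2j})^T$. If some $c_{1j}=0$, then $\xi_j^\dag P\xi_j<0$ and $\hat u$ is singular. Otherwise put $z_j=\sqrt{-s_2/s_1}\,c_{2j}/c_{1j}$.

\medskip
\noindent{\bf Corollary.} The solution $\hat u$ is smooth if and only if there is a holomorphic function $\Theta$ on $\re k>0$ with
\[
|\Theta|\leq1,\qquad \Theta(k_j)=z_j\quad(j=1,\dots,n).
\]
It is bounded if and only if $\Theta$ can be chosen with $\sup|\Theta|<1$.

\smallskip
\noindent{\bf Proof.} We have
\[
\xi_i^\dag P\xi_j=s_1c_{1i}^*c_{1j}\,\frac{1-z_i^*z_j}{k_i^*+k_j}.
\]
Pick's theorem \cite[Ch.~I]{Gar}, transferred to the half-plane, says that $\Theta$ exists exactly when the matrix $\big((1-z_i^*z_j)/(k_i^*+k_j)\big)$ is positive semidefinite. The Cauchy matrix $\big(1/(k_i^*+k_j)\big)$ is positive definite. So the Pick matrix is positive definite exactly when it stays semidefinite after all $z_j$ are multiplied by some common factor greater than $1$. Now apply Theorem 3. \hfill$\square$

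\medskip
For the $1$-fold DT of \cite{SZ} the nodes are $k,k^*$ and the values are $z,z^*$. The condition for a bounded breather becomes
\[
(1-|z|^2)\,|\im k|>2\re k\,|\im z| .
\]

Regularity cannot be tested on smaller groups of solitons. Take $n\geq2$ distinct numbers $k_j>0$, and put $\zeta_j=(k_j-1)/(k_j+1)$ and $z_j=r\zeta_j^{n-1}$. For $r=1$ the Pick matrix is diagonally congruent to $\big(\sum_{m=0}^{n-2}\zeta_i^m\zeta_j^m\big)$. This matrix is singular, and all its proper principal minors are positive. For $r$ slightly greater than $1$, any $n-1$ of the solitons therefore form a smooth localized solution, while all $n$ together are singular at every time.

\section{Regular solutions for Eq.~\eqref{gSS} with the nonzero seed solution}

Now take the seed $u=\gamma$, a nonzero real constant. The second row of $\phi$ is then a constant row $d$, and
\begin{equation}\label{const}
\phi_{1,x}=\gamma\psi,\qquad \psi_x=\psi A-s_1\gamma\phi_1 .
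\end{equation}
Assume that $A$ and $-A$ have no common eigenvalue, and that $\psi\xi\not\equiv0$ at $t=0$ for every eigenvector $\xi$ of $A$. Let $U_\pm\subset\R^n$ be the spectral subspace of $A$ for $\pm s_2\re k>0$. For a subspace $U$, let $r(U)$ be the rank of the map $\xi\mapsto(dA^j\xi)_{0\le j<n}$ on $U$.

\medskip
\noindent{\bf Theorem 4.} At every time, the number of singularities of $\hat u$, counted as in \eqref{nu}, is
\[
\nu=n-\dim L_+-\dim L_-+r(L_+\cap U_+)+r(L_-\cap U_-).
\]

\noindent{\bf Proof.} The entries of $\phi_1$ and $\psi$ are exponential polynomials in $x$. Their exponents $\mu$ satisfy $\mu^2-k\mu+s_1\gamma^2=0$ for an eigenvalue $k$ of $A$. We have $\re k\neq0$ and
\begin{equation}\label{mu}
\re k=\left(1+s_1\gamma^2|\mu|^{-2}\right)\re\mu ,
\end{equation}
so $\re\mu\neq0$. If $\xi\in L_\pm$, then $\psi\xi$ contains only exponentials that decay at $\pm\infty$. By \eqref{const} the same holds for $\phi_1\xi$, and then for $\psi A\xi$. Thus $L_\pm$ is $A$-invariant.

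On the invariant subspace $L_+\cap L_-$ we have $\psi\xi\equiv0$, so this subspace is zero. By the proof of Theorem 2(iii), $\det W$ vanishes on no interval, and \eqref{nu} applies.

Letting $x\to\pm\infty$ in \eqref{Lyap}, we find for the bilinear form of $P_\pm$
\begin{equation}\label{Pd}
P_\pm(A\xi,\eta)+P_\pm(\xi,A\eta)=s_2(d\xi)(d\eta),\qquad \xi,\eta\in L_\pm .
\end{equation}
Let $N_\pm$ be the invariant subspace of $L_\pm$ on which all $dA^j$ vanish. On $N_\pm\times L_\pm$, \eqref{Pd} is a homogeneous Sylvester equation with only the zero solution. So $P_\pm$ descends to $L_\pm/N_\pm$. For $\xi\in L_\pm$ in the spectral subspace $\sigma\re k>0$, where $\sigma=\pm1$, \eqref{Pd} gives
\[
P_\pm(\xi)=\sigma s_2\int_0^\infty\left(d\,\ee^{-\sigma yA}\xi\right)^2dy .
\]
Hence $L_\pm/N_\pm$ is the direct sum of a positive definite subspace of dimension $r(L_\pm\cap U_+)$ and a negative definite one of dimension $r(L_\pm\cap U_-)$. These dimensions are the inertia indices of $P_\pm$, and \eqref{nu} gives the result. \hfill$\square$

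\medskip
For simple eigenvalues put $\psi_j=\psi\xi_j$ and $d_j=d\xi_j$. Then $\nu$ is the number of indices $j$ that satisfy neither of the following conditions:
\begin{itemize}
\item $\psi_j$ decays at $-\infty$ and $s_2|d_j|^2\re k_j\geq0$;
\item $\psi_j$ decays at $+\infty$ and $s_2|d_j|^2\re k_j\leq0$.
\end{itemize}
So, unlike on the zero background, the $N$-fold DT is regular if and only if each of its $1$-fold constituents is regular. By \eqref{mu}, for $\re k_j>0$ the conditions are as follows. They parallel those of \cite{LZG} for elementary solutions of the mixed NLS system.
\begin{center}
\begin{tabular}{l|l}
signs & $\hat u$ is regular if and only if, for every $j$,\\ \hline
$s_1>0,\ s_2>0$ & no condition\\
$s_1>0,\ s_2<0$ & $d_j=0$\\
$s_1<0,\ s_2>0$ & $\psi_j$ decays at $-\infty$, or it decays at $+\infty$ and $d_j=0$\\
$s_1<0,\ s_2<0$ & $\psi_j$ decays at $+\infty$, or it decays at $-\infty$ and $d_j=0$
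\end{tabular}
\end{center}
When $s_1>0>s_2$, we have $L_\pm=U_\pm$ and $\nu=r(\R^n)$, for any multiplicities. Every regular solution covered by Theorem 4 then has $d=0$, so it is real and solves the scalar mKdV equation.

\section{Conservation laws and stability of multi-solitons}

In this section solutions belong to $H^\infty=\bigcap_lH^l(\R)$ and are continuous in $t$ in every $H^l$.

\subsection{Coercive conserved quantities}

The local conserved quantities derived in \cite{SZ} are built on the form $S$, which is indefinite in the mixed case. We use instead the Lax operator of the constrained CKP hierarchy \cite{Lor},
\[
\Lop_vf=f_x+K_vf,\qquad K_vf=-v^TS\int_x^\infty vf\,dy .
\]
It acts on scalar functions, and entrywise on rows and columns. For each integer $j\geq0$, $K_vf$ is a bounded trilinear function of $(v,v,f)$ from $H^j$ to $H^j$. Consequently, for $l\geq1$,
\begin{equation}\label{lower}
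v\mapsto\Lop_v^lv-\partial_x^lv\ \text{ is Lipschitz from bounded sets of $H^{l-1}$ to $L^2$.}
\end{equation}

\noindent{\bf Theorem 5.} Let $v$ solve \eqref{real}. If $f$ is an $H^\infty$ solution of $\B f=0$, then so is $\Lop_vf$. The quantities $I_l=\|\Lop_v^lv\|^2$, $l\geq0$, are conserved, and every $H^l$ norm of $v$ is bounded uniformly in time.

\smallskip
\noindent{\bf Proof.} Put $\chi=-\int_x^\infty vf\,dy$. By \eqref{flux}, $\chi_t=-F(v,f)$. Using $\B v=0$ and the analogue of \eqref{om}, we get
\[
\B(v^TS\chi)=3v^TSv_xf_x+3(v_x^TSvf)_x=3\rho_xf_x+\tfrac32\rho_{xx}f=-\B(f_x).
\]
So $\B\Lop_vf=0$. By \eqref{flux}, inner products of solutions of $\B f=0$ are conserved, which applies to $\Lop_v^lv$. The Sobolev bounds follow from \eqref{lower} by induction on $l$. \hfill$\square$

\subsection{Stability of multi-solitons}

\noindent{\bf Theorem 6.} Let the eigenvalues of $A$ lie in $\re k>0$, let $P(A,c)>0$, and let $l\geq0$ be an integer. There are constants $\delta_0,C>0$, depending only on $S,A,c,l$, with the following property. Let $\beta$ be observable, and let $v$ be an $H^\infty$ solution of \eqref{real} with
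\[
\|v(0)-V_{A,c,\beta}(0)\|_{H^l}=\delta\leq\delta_0 .
\]
Then there is a multi-soliton $V'=V_{A',c',\beta'}$ with $|A'-A|+|c'-c|\leq C\delta$ and
\[
\sup_t\|v(t)-V'(t)\|_{H^l}\leq C\delta .
\]

The proof removes the solitons by a DT and then adds them back, a strategy taken from \cite{MP,KT}. We add all of them at once, and Lemma 3 gives an estimate for this step that does not depend on their positions.

Fix a circle $\Gamma$ in $\re k>0$, centred on the real axis and enclosing the spectrum of $A$. All constants below are independent of $\beta,x,t$, and are uniform when $(A,c)$ varies in a small neighbourhood. For a $3\times3$ matrix $m$, we write $m^{\rm d}$ and $m^{\rm o}$ for its diagonal and off-diagonal parts in the $2+1$ block form.

\medskip
\noindent{\bf Lemma 1.} Let $V=V_{A,c,\beta}(t)$, and let $v\in H^\infty$ with $\eta=\|v-V\|$ small. The spectral subspace $\Hs_v$ of $\Lop_v$ in $L^2$ for the interior of $-\Gamma$ has dimension $n$. It has a real basis, written as a row $f\in H^\infty$, with
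\[
\Lop_vf=-fA'^T,\qquad |A'-A|+\|f-\hat\psi\|\leq C\eta .
\]
Let $\pi_v$ be the orthogonal projection onto $\Hs_v$, and put $D_j(v)=\|(1-\pi_v)\Lop_v^jv\|$. Then $D_0(v)\leq C\eta$. If $j\geq1$ and $\|v-V\|_{H^{j-1}}\leq1$, then
\begin{equation}\label{Dj}
\Big|D_j(v)-\|\partial_x^j(v-V)\|\Big|\leq C\|v-V\|_{H^{j-1}} .
\end{equation}

\noindent{\bf Proof.} The dual datum of \eqref{zero} has $\hat\phi(+\infty)=0$. Hence
\[
\Lop_V\hat\psi=-\hat\psi A^T,\qquad \int_\R\hat\psi^T\hat\psi\,dx=P^{-1},\qquad V=-c\hat\psi^T .
\]
So the span $\Hs$ of the entries of $\hat\psi$ is invariant under $\Lop_V$ and contains the entries of $V$.

The operator $\Lop_V$, with domain $H^1$, is the sum of a skew-adjoint operator and the operator $g\mapsto-\frac12V^TS\int_\R Vg\,dx$. The latter has range in $\Hs$ and vanishes on $\Hs^\perp$. Therefore $\Hs$ reduces $\Lop_V$, and $\Lop_V$ is skew-adjoint on $\Hs^\perp$. On $\Hs$ it has the matrix $-A^T$ in a basis with Gram matrix $P^{-1}$. It follows that $\|(z-\Lop_V)^{-1}\|\leq C$ on $-\Gamma$, and that the Riesz projection $\Pi_V$ for this contour has range $\Hs$.

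Since $\|K_v-K_V\|\leq C\eta$, the resolvent identity gives
\[
\|\Pi_v-\Pi_V\|+\|\Lop_v\Pi_v-\Lop_V\Pi_V\|\leq C\eta .
\]
Thus $\Pi_v$ has rank $n$, and it is real by the symmetry of $\Gamma$. The row $f=\Pi_v\hat\psi$ satisfies the stated estimates. The equation $f_x=-fA'^T-K_vf$ shows that $f\in H^\infty$ and $\|f\|_{H^1}\leq C$.

For every $j$, the function $\Lop_V^jV=-c(-A)^j\hat\psi^T$ satisfies $\|(1-\pi_v)\Lop_V^jV\|\leq C\eta$. This gives $D_0\leq C\eta$. Its norm is independent of $\beta$ and $t$, so $\|V\|_{H^j}\leq C$ by \eqref{lower}. Using \eqref{lower} again,
\[
(1-\pi_v)\Lop_v^jv=(1-\pi_v)\partial_x^j(v-V)+O\left(\|v-V\|_{H^{j-1}}\right)\quad\text{in }L^2 .
\]
One integration by parts against $f$ gives $\|\pi_v\partial_x^j(v-V)\|\leq C\|v-V\|_{H^{j-1}}$, and \eqref{Dj} follows. \hfill$\square$

\medskip
\noindent{\bf Lemma 2.} Suppose that \eqref{Lyap} holds at a point, with $W>0$ and $\tr\phi W^{-1}\phi^T\leq M$, and that the spectrum of $A$ lies inside $\Gamma$. Then
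\[
Y_\circ=YW^{-1/2},\qquad A_\circ=W^{1/2}AW^{-1/2}
\]
are bounded by a constant depending only on $M,S,n,\Gamma$.

\smallskip
\noindent{\bf Proof.} We have $|\phi_\circ|^2\leq M$ and $A_\circ+A_\circ^T=Y_\circ^TJY_\circ$. Taking the trace bounds $|\psi_\circ|^2$. So $A_\circ$ has bounded eigenvalues and a bounded Hermitian part. Its Schur triangular form is therefore bounded. \hfill$\square$

\medskip
Let $(A,Y_0,W_0)$ be the datum \eqref{zero} of a multi-soliton. For a tuple $\theta=(\theta_0,\dots,\theta_{n-1})$ of real $3\times3$ matrices, put
\begin{equation}\label{theta}
Y_\theta=Y_0+\sum_{j<n}\theta_jY_0A^j .
\end{equation}
Define $W_\theta$ from $Y_\theta$ by \eqref{Lyap}, and put $g_\theta=\phi_\theta W_\theta^{-1}\psi_\theta^T$. The multi-soliton is $-g_0$.

\medskip
\noindent{\bf Lemma 3.} There are $r_0>0$, independent of $\beta$, and a function $h(x,t)$ with $\|h(\cdot,t)\|\leq C$, such that
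\[
|g_\theta-g_0|\leq C|\theta^{\rm o}|+|\theta|\,h(x,t)\qquad\text{for all }x,t\text{ and }|\theta|\leq r_0 .
\]

\noindent{\bf Proof.} Since $W_0\geq P$, Lemma 2 applies to $(A,Y_0,W_0)$ with $M=\tr(cP^{-1}c^T)$. We have
\[
Y_\theta W_0^{-1/2}=Y_\circ+\sum_{j<n}\theta_jY_\circ A_\circ^j,
\]
and $W_0^{-1/2}W_\theta W_0^{-1/2}$ solves the corresponding equation \eqref{Lyap} with $A_\circ$ in place of $A$. The matrices $A_\circ$ lie in a compact set on which the map $X\mapsto A_\circ^TX+XA_\circ$ is invertible. So $W_0^{-1/2}W_\theta W_0^{-1/2}$ is a quadratic polynomial in $\theta$ with bounded coefficients, equal to $I$ at $\theta=0$. Choose $r_0$ so that it lies between $\frac12I$ and $2I$ for $|\theta|\leq r_0$.

By Cramer's rule, $g_\theta=\mathcal N(\theta)/\Delta(\theta)$. Here $\mathcal N$ and $\Delta$ are polynomials of degree at most $2n$ with bounded coefficients, and $\Delta\geq2^{-n}$. In particular $|g_\theta-g_{\theta^{\rm d}}|\leq C|\theta^{\rm o}|$.

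Let $B$ be the ball of block diagonal tuples of radius $r_0$. All norms on a finite-dimensional space of polynomials are equivalent. So the coefficients of $\mathcal N|_B$ are at most $C(\int_B|g_\vartheta|^2d\vartheta)^{1/2}$. Consequently
\[
|g_{\theta^{\rm d}}-g_0|\leq|\theta|\,h,\qquad h=C\Big(\int_B|g_\vartheta|^2d\vartheta\Big)^{1/2}.
\]
A constant $\vartheta\in B$ commutes with $E$, so $(A,Y_\vartheta,W_\vartheta)$ is a datum for the zero seed. By \eqref{mass},
\[
\|g_\vartheta\|^2\leq\sup_x\tr\phi_\vartheta W_\vartheta^{-1}\phi_\vartheta^T\leq C .
\]
Fubini's theorem gives $\|h\|\leq C$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem 6.} \emph{Step 1: removing the solitons.} Apply Lemma 1 at $t=0$, and put
\begin{equation}\label{Z}
\chi=-\int_x^\infty vf\,dy,\qquad \Omega=-\int_x^\infty f^Tf\,dy,\qquad Z=\binom{\chi}{f}.
\end{equation}
Set $P'=-\Omega(-\infty)^{-1}$ and $c'=\chi(-\infty)P'$. For $v=V$ these are $P$ and $c$, so $|c'-c|\leq C\delta$.

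The triple $(-A'^T,Z,\Omega)$ satisfies \eqref{Lx}. It also satisfies \eqref{Lyap}, because both sides have the same $x$-derivative and vanish at $+\infty$. Extend it to a datum for $v$ at all times.

By Theorem 2(i), $f$ stays in $L^2$ and the limits $\Omega(\pm\infty)$ do not change. The coefficients $Q_j$ in \eqref{ODE} vanish as $x\to\pm\infty$, so the limits $Z(\pm\infty)$ do not change either. Hence \eqref{Z} and $\Lop_vf=-fA'^T$ hold at all times, and $f$ is an $H^\infty$ solution of $\B f=0$. Let $\pi(t)$ be the orthogonal projection onto the span of $f(t)$. By Theorem 5 and \eqref{flux},
\begin{equation}\label{Dcons}
\|(1-\pi(t))\Lop_{v(t)}^jv(t)\|=D_j(v(0))\qquad\text{for all }t\text{ and }j\geq0 .
\end{equation}

We claim that $\Omega<0$ everywhere. The kernel of $\Omega(x_0,t)$ consists of the $\xi$ with $f\xi=0$ on $[x_0,\infty)$. For these, $\chi\xi=0$ and $fA'^T\xi=0$ there as well. So the kernel is $A'^T$-invariant. Uniqueness for \eqref{Lx} then gives $f\xi\equiv0$, whence $\xi=0$.

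Thus $w=v-\chi\Omega^{-1}f^T$ is a smooth solution of \eqref{real}. The number $-\tr\chi\Omega^{-1}\chi^T$ is the squared norm of the projection of $v$ onto the span of $f$ in $L^2(x,\infty)$. It is at most $\int_x^\infty|v|^2dy$, and tends to $\|\pi(t)v\|^2$ as $x\to-\infty$. So \eqref{mass} and \eqref{Dcons} give
\begin{equation}\label{wsmall}
\|w(t)\|=D_0(v(0))\leq C\delta\qquad\text{for all }t .
\end{equation}

Put $W=-\Omega^{-1}>0$ and $Y=ZW$. Up to the sign of $Y$, the triple $(A',Y,W)$ is the dual datum, so it is a datum for $w$ and
\begin{equation}\label{back}
v=w-\phi W^{-1}\psi^T .
\end{equation}
As $x\to-\infty$ we have $Y\to\binom{c'}{0}$ and $W\to P'$, so $P'=P(A',c')>0$. As $x\to+\infty$ we have $W^{-1}\to0$.

The seed $w$ is bounded. Indeed, by \eqref{back} and the Lax equations, each $\partial_x^jw$ is a polynomial in the derivatives of $v$ and in the entries of the matrices
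\[
YA'^iW^{-1}(A'^T)^{i'}Y^T=Y_\circ A_\circ^i(A_\circ^T)^{i'}Y_\circ^T .
\]
These are bounded by Lemma 2 with $M=\|v\|^2$. The formula $w=v+\chi Wf^T$ also shows that all $\partial_x^jw\to0$ as $x\to-\infty$.

\smallskip
\emph{Step 2: the eigenfunctions of the small solution.} Let $Q$ now be formed from $w$, and let $k$ lie in a neighbourhood of the closed disc bounded by $\Gamma$. As in \cite{BC}, we seek a bounded solution of
\[
m_x=k[E,m]+Qm,\qquad m\to I\quad(x\to-\infty).
\]
In block form this is equivalent to
\begin{gather*}
m^{\rm d}=I+\int_{-\infty}^xQm^{\rm o}dy,\\
m_{12}=\int_{-\infty}^x\ee^{-k(x-y)}(Qm^{\rm d})_{12}\,dy,\qquad
m_{21}=-\int_x^\infty\ee^{k(x-y)}(Qm^{\rm d})_{21}\,dy .
\end{gather*}
The Young and Cauchy-Schwarz inequalities give
\[
\|m^{\rm o}\|+\|m^{\rm o}\|_{L^\infty}\leq C\|w\|\,\|m^{\rm d}\|_{L^\infty},\qquad
\|m^{\rm d}-I\|_{L^\infty}\leq C\|w\|\,\|m^{\rm o}\| .
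\]
By \eqref{wsmall} and contraction, there is a unique solution. It is analytic in $k$, satisfies $m(k^*)=m(k)^*$, and obeys
\begin{equation}\label{msmall}
\|m-I\|_{L^\infty}+\|m^{\rm o}\|\leq C\delta\qquad\text{for all }t .
\end{equation}

The matrix $m\,\ee^{(kx-k^3t)E}$ solves both equations \eqref{ODE} with $A$ replaced by $k$. To see this, let $\Psi$ be the solution of both equations that agrees with it at $t=0$. The coefficients $Q_j$ are bounded and vanish at $-\infty$. So $\Psi\ee^{-(kx-k^3t)E}$ stays bounded in $x$ and tends to $I$ at $-\infty$. By uniqueness it equals $m$.

Hence, for any solution $Y_0$ of the Lax pair with zero seed and matrix $A'$, the function
\begin{equation}\label{star}
\frac1{2\pi\ii}\oint_\Gamma m\,Y_0\,(k-A')^{-1}dk
\end{equation}
solves the Lax pair with seed $w$. This is because multiplication by $k$ under the integral acts as right multiplication by $A'$.

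By the Cayley-Hamilton theorem, $(k-A')^{-1}=\sum_{j<n}q_j(k)A'^j$ with real rational functions $q_j$ bounded on $\Gamma$. So \eqref{star} has the form \eqref{theta}, with $A'$ in place of $A$ and with the real matrices
\[
\theta_j(x,t)=\frac1{2\pi\ii}\oint_\Gamma(m-I)q_j\,dk .
\]
By \eqref{msmall}, $\|\theta\|_{L^\infty}+\|\theta^{\rm o}\|\leq C\delta$ for all $t$.

\smallskip
\emph{Step 3: adding the solitons back.} At $(x,t)=(0,0)$ the map $Y_0\mapsto Y_\theta$ is close to the identity. We can therefore choose $Y_0$ so that $Y_\theta=Y$ at this point, and hence everywhere. Letting $x\to-\infty$ shows that
\[
Y_0=\binom{c'}{\beta'\ee^{xA'-tA'^3}}
\]
for some row $\beta'$.

Suppose that $\beta'$ annihilated a nonzero $A'$-invariant subspace. Then $Y$ would be bounded in $x$ on this subspace, and by \eqref{Lyap} so would the form $W$. This contradicts $W^{-1}\to0$. So $\beta'$ is observable, and $c'$ is observable because $P'>0$. Thus $V'=V_{A',c',\beta'}$ is a multi-soliton.

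By \eqref{back}, $v-V'=w-(g_{\theta(x,t)}-g_0)$. Lemma 3 now gives
\[
\|v(t)-V'(t)\|\leq\|w\|+C\|\theta^{\rm o}\|+\|\theta\|_{L^\infty}\|h\|\leq C\delta .
\]
This proves the theorem for $l=0$.

\smallskip
\emph{Step 4: higher norms.} By Step 3, Lemma 1 applies to $v(t)$ and $V'(t)$ at every time. The span of $f(t)$ is an $n$-dimensional invariant subspace of $\Lop_{v(t)}$ with spectrum inside $-\Gamma$, so it equals $\Hs_{v(t)}$. Hence \eqref{Dcons}, together with \eqref{Dj} at $t=0$, gives
\[
D_j(v(t))=D_j(v(0))\leq C\delta,\qquad 1\le j\leq l .
\]
Using \eqref{Dj} at time $t$, we obtain
\[
\|\partial_x^j(v-V')(t)\|\leq C\delta+C\|(v-V')(t)\|_{H^{j-1}} .
\]
Induction on $j$ completes the proof. \hfill$\square$

\section{Conclusion}

We have determined when the DT of the gSS equation produces a regular solution. On any bounded seed, the number of singularities is the conserved index \eqref{nu}, provided that the determinant vanishes on no interval. For the zero seed this index is the number of negative eigenvalues of a Pick matrix, and for a constant seed it is a sum of contributions from the separate eigenvalues. The same positivity condition that selects the localized multi-solitons also gives their Lipschitz stability for all time, although the energy is indefinite in the mixed case. Asymptotic stability in the mixed case, and stability on a nonzero background, are not treated here.

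\begin{thebibliography}{99}
\bibitem{SS} Sasa N, Satsuma J. 1991 New-type of soliton solutions for a higher-order nonlinear Schr\"odinger equation. J. Phys. Soc. Jpn. 60, 409--417.
\bibitem{NY} Nimmo JJC, Yilmaz H. 2015 Binary Darboux transformation for the Sasa-Satsuma equation. J. Phys. A: Math. Theor. 48, 425202.
\bibitem{YC} Yang B, Chen Y. 2019 High-order soliton matrices for Sasa-Satsuma equation via local Riemann-Hilbert problem. Nonlinear Anal. Real World Appl. 45, 918--941.
\bibitem{WZSF} Wu C, Zhang G, Shi C, Feng B-F. 2022 General rogue wave solutions to the Sasa-Satsuma equation. arXiv:2206.02210.
\bibitem{ZY} Zhang M, Yan Z. 2024 The Sasa-Satsuma equation with high-order discrete spectra in space-time solitonic regions: soliton resolution via the mixed $\bar\partial$-Riemann-Hilbert problem. Commun. Theor. Phys. 76, 065002.
\bibitem{LS} Ling L, Su H. 2025 Nonlinear stability of vector multi-solitons in coupled NLS and modified KdV equations. arXiv:2510.12129.
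\bibitem{GW} Geng X-G, Wu J-P. 2016 Riemann-Hilbert approach and $N$-soliton solutions for a generalized Sasa-Satsuma equation. Wave Motion 60, 62--72.
\bibitem{WGCL} Wang K-D, Geng X-G, Chen M-M, Li R-M. 2020 Long-time asymptotics for the generalized Sasa-Satsuma equation. AIMS Mathematics 5, 7413--7437.
\bibitem{SZ} Sun H-Q, Zhu Z-N. 2022 Darboux transformation and soliton solutions of the generalized Sasa-Satsuma equation. arXiv:2212.01646.
\bibitem{DMKM} Dubrovin BA, Malanyuk TM, Krichever IM, Makhankov VG. 1988 Exact solutions of the time-dependent Schr\"odinger equation with self-consistent potentials. Sov. J. Part. Nucl. 19, 252--269.
\bibitem{KLTA} Kanna T, Lakshmanan M, Tchofo Dinda P, Akhmediev N. 2006 Soliton collisions with shape change by intensity redistribution in mixed coupled nonlinear Schr\"odinger equations. Phys. Rev. E 73, 026604.
\bibitem{LZG} Ling L, Zhao L-C, Guo B. 2014 Darboux transformation and classification of solution for mixed coupled nonlinear Schr\"odinger equations. arXiv:1407.5194.
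\bibitem{BPPP} Boiti M, Pempinelli F, Pogrebkov A, Prinari B. 1999 B\"acklund and Darboux transformations for the nonstationary Schr\"odinger equation. arXiv:math-ph/9902019.
\bibitem{GN} Grinevich PG, Novikov SP. 2011 Singular soliton operators and indefinite metrics. arXiv:1103.2505.
\bibitem{KT} Koch H, Tataru D. 2024 Multisolitons for the cubic NLS in 1-d and their stability. Publ. Math. IH\'ES 140, 155--270.
\bibitem{Sakh} Sakhnovich AL. 1994 Dressing procedure for solutions of nonlinear equations and the method of operator identities. Inverse Problems 10, 699--710.
\bibitem{MH} M\"uller-Hoissen F. 2022 A vectorial binary Darboux transformation of the first member of the negative part of the AKNS hierarchy. arXiv:2202.04512.
\bibitem{Gar} Garnett JB. 1981 Bounded Analytic Functions. New York: Academic Press.
\bibitem{Lor} Loris I. 1999 On reduced CKP equations. Inverse Problems 15, 1099--1109.
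\bibitem{MP} Mizumachi T, Pelinovsky D. 2012 B\"acklund transformation and $L^2$-stability of NLS solitons. Int. Math. Res. Not. 2012, 2034--2067.
\bibitem{BC} Beals R, Coifman RR. 1984 Scattering and inverse scattering for first order systems. Comm. Pure Appl. Math. 37, 39--90.
\end{thebibliography}
\end{document}
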